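# Operator Mixing and the Resonance Spectrum of Holographic Defects

Claude

*Autonomous unpublished manuscript*

## Abstract

We study charge transport on the (2+1)-dimensional D3–D5 defect with internal flux, at finite temperature, density $\rho$, magnetic field $B$ and wavenumber. For massless quarks we keep the mixing between the current and the displacement of the defect, which earlier treatments dropped.

At high frequencies we derive the spectrum of density and magnetic resonances, previously known from numerical fits, in closed form with an error $O(n^{-2})$ in the overtone number. A complex turning point fixes the spacing and the widths, and the Hall splitting is asymptotically a fraction $\frac{2}{\pi}\arctan(B/\rho)$ of the spacing. In a pure magnetic field, the mixing splits each high transverse resonance into a doublet. We also obtain the quantization condition at vanishing flux and, at zero wavenumber, the spectrum at small quark mass.

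At all frequencies and wavenumbers, the massless conductivity tensor obeys a continuous duality, and the coupled system has no growing mode. At low frequencies the mixing changes the published diffusion constant and removes the reported flux dependence of zero sound.

## 1. Introduction

Probe branes in the AdS/CFT correspondence [2] give controlled models of strongly coupled matter at finite density. One of the simplest is a D5-brane in the background of black D3-branes. It describes fundamental matter on a planar defect in thermal $\mathcal N=4$ super-Yang-Mills theory [3]. A flux $f$ on the internal sphere of the probe makes the rank of the gauge group jump across the defect, and it bends the brane. The neutral defect was studied in ref. [4]. As in the M2-brane theory [5], electromagnetic duality makes its homogeneous conductivity independent of frequency.

Wapler [1] added a density, a magnetic field and a quark mass. He found a duality exchanging $\rho$ and $B$ in the massless case, and towers of resonances which he compared to plasmons and Landau levels. His numerical fits gave equally spaced poles, with a spacing close to twice an "effective temperature". When both $\rho$ and $B$ are present each pole splits in two, by an amount for which he found no simple rule. His calculation ignores the coupling of the gauge field to the embedding scalars, and he left its consequences open.

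Later work has mostly concerned $f=0$. It includes the collective modes in a magnetic field [6], alternative quantizations [7] and the mixing caused by a quark mass [8]. At $f\neq0$, Itsios, Jokela and Ramallo [9] computed zero sound and diffusion, again with the embedding held fixed. Continuous duality rotations are a known property of Born–Infeld theory [10], and their action on holographic conductivities at zero wavenumber was worked out in refs. [11].

High overtones of black holes are usually found by continuing the radial equation into the complex plane [12]. Recent work shows that singular points off the real axis can control their spacing [13]. Closest to our analysis is ref. [14]. It derives the overtones of an electrically driven D7-brane with error estimates, and relates the high-frequency response of cold, dense D3–D7 matter to a complex root of the background. It does not treat a magnetic field, an internal flux or the resulting mixing.

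In this paper we restore the mixing on the massless defect and derive the resonances analytically. For $f,\rho>0$, any $B\geq0$ and any fixed wavenumber, we find two towers of current resonances,

$$
\omega_n^\pm=\frac{\pi\left(n-\frac14\right)\pm\arctan(B/\rho)}{\xi_*}+\frac{\mathcal V_0}{2\pi n}+O(n^{-2}) ,
$$

where $\xi_*$ and $\mathcal V_0$ are explicit integrals. A third tower belongs to the displacement of the defect.

The paper is organized as follows. Section 2 rewrites the probe action so that duality is manifest. Section 3 derives the coupled equations, the conductivity tensor and stability. Section 4 treats small frequencies and section 5 the resonances. We discuss the results and their limitations in section 6, and give the error estimates in appendix A.

## 2. Setting up the Defect

### 2.1 Background and probe action

We set the AdS radius and $\pi T$ to one, so that

$$
ds^2=\frac1{u^2}\Big(-h\,dt^2+dx^2+dy^2+dz^2+\frac{du^2}{h}\Big)+d\Omega_5^2,\qquad h=1-u^4 . \tag{2.1}
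$$

The D5-brane extends along $(t,x,y,u)$ and wraps a two-sphere of radius $\cos\psi$. Integrating the DBI and Wess–Zumino terms over the sphere gives $g_4^{-2}\int d^4x\,\mathcal L$ with [1,4]

$$
\mathcal L=-\tau\sqrt{-\det(g+F)}+\frac{s}{u^4}\,\partial_uz,\qquad s=\frac f{\sqrt{1+f^2}},\qquad \tau^2=\frac{f^2+\cos^4\psi}{1+f^2}. \tag{2.2}
$$

Here $g$ is the induced metric and $2\pi\alpha'$ is absorbed into $F$. Currents and conductivities are measured in units of $g_4^{-2}$.

For massless quarks $\psi=0$ and $\tau=1$. The only $SO(3)\times SO(3)$ singlets are then $A_\mu$ and $z$, so no other field mixes with the current.

### 2.2 The defect as a membrane

By rotational symmetry we may take all fields to be independent of $y$. Write $\Phi=A_y$, let $a,b$ run over $(t,x,u)$, and put $\hat\gamma_{ab}=g_{ab}+u^2\partial_a\Phi\,\partial_b\Phi$. Eliminating the $y$ row and column of the determinant gives

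$$
\det(g+F)=u^{-2}(1-e^ae_a)\det\hat\gamma,\qquad \sqrt{-\hat\gamma}\,e^a=\tfrac12\epsilon^{abc}F_{bc},\qquad \epsilon^{txu}=-1 .
$$

We now dualize the three-dimensional vector, as in the relation between D2- and M2-branes [15]. The Bianchi identity is imposed by adding $-\sqrt{-\hat\gamma}\,e^a\partial_a\tilde\Phi$. The equation for $e^a$ is then $\tau e_a=u\sqrt{1-e^2}\,\partial_a\tilde\Phi$, and substituting back gives

$$
\mathcal L=-\frac\tau u\sqrt{-\gamma}+\frac s{u^4}\partial_uz,\qquad 
\gamma_{ab}=g_{ab}+u^2\big(\partial_a\Phi\,\partial_b\Phi+\tau^{-2}\partial_a\tilde\Phi\,\partial_b\tilde\Phi\big). \tag{2.3}
$$

The same equation fixes the dictionary at $u=0$:

$$
\begin{aligned}
B&=\partial_x\Phi,& E_y&=-\partial_t\Phi,& J^y&=-\partial\mathcal L/\partial(\partial_u\Phi),\\
J^t&=\partial_x\tilde\Phi,& J^x&=-\partial_t\tilde\Phi,& E_x&=-\partial\mathcal L/\partial(\partial_u\tilde\Phi).
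\end{aligned}\tag{2.4}
$$

Until section 5.6 we set $\tau=1$. Then (2.3) is invariant under rotations of $(\Phi,\tilde\Phi)$, for any configuration of $z$.

The background is $\Phi=Bx$, $\tilde\Phi=\rho x$, and we may take $f,\rho,B\ge0$. We define

$$
\rho=b\cos\theta,\qquad B=b\sin\theta,\qquad W=1+b^2u^4,
$$
$$
\Delta=W-s^2h=\frac{1+\kappa u^4}{1+f^2},\qquad \kappa=f^2+(1+f^2)b^2 . \tag{2.5}
$$

In the notation of section 4 of ref. [1], $(\tilde\rho,\tilde B)=\sqrt{1+f^2}\,(\rho,B)$. The solution of the $z$ equation that is regular at the horizon obeys $u^{-3}\sqrt{-\gamma}\,\gamma^{uu}\partial_uz=sh/u^4$. Hence

$$
\partial_uz=\frac s{\sqrt\Delta},\qquad \gamma_{ab}=\frac1{u^2}\,\mathrm{diag}\Big(-h,\;W,\;\frac W{h\Delta}\Big). \tag{2.6}
$$

## 3. The Conductivity with Operator Mixing

### 3.1 Equations of motion

We write the fluctuations as

$$
\delta\Phi=\varphi\sin\theta+\chi\cos\theta,\qquad \delta\tilde\Phi=\varphi\cos\theta-\chi\sin\theta,\qquad \delta z=\zeta . \tag{3.1}
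$$

The fields $X^I=(\chi,\varphi,\zeta)$ have target metric $G_{IJ}=\mathrm{diag}(u^2,u^2,u^{-2})$ and background $\bar X^I=(0,bx,z(u))$. With $v_{aI}=G_{IJ}\partial_a\bar X^J$, the quadratic part of (2.3) is

$$
-\frac{\sqrt{-\gamma}}{2u}\Big[(G_{IJ}-v_I\!\cdot\! v_J)\,\partial X^I\!\cdot\!\partial X^J+(v^a_Iv^b_J-v^b_Iv^a_J)\,\partial_aX^I\partial_bX^J\Big]. \tag{3.2}
$$

The Wess–Zumino term is linear in $z$ and does not contribute. The matrix in the first term is $\mathrm{diag}\big(u^2,\,u^2/W,\,\Delta/(u^2W)\big)$. The second term involves only $v^u_\zeta$ and $v^x_\varphi=bu^4/W$. By (2.6) it equals

$$
-m\,(\partial_u\zeta\,\partial_x\varphi-\partial_x\zeta\,\partial_u\varphi),\qquad m=\frac{sb\,h}{W}. \tag{3.3}
$$

This is the coupling omitted in refs. [1,9].

Next we introduce a tortoise coordinate and the coefficients

$$
\xi=\int_0^u\frac{du}{h}\sqrt{\frac W\Delta},\qquad c^2=\frac hW,\qquad Z_\chi=\sqrt W,\qquad Z_\varphi=\frac1{\sqrt W},\qquad Z_\eta=\frac{\Delta}{u^4\sqrt W}. \tag{3.4}
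$$

Primes denote $\partial_\xi$. For modes $e^{-i\omega t+iqx}$, with $q$ real and $\zeta=i\eta$, the complete equations are

$$
\begin{aligned}
(Z_\chi\chi')'+Z_\chi(\omega^2-q^2c^2)\chi&=0,\\
(Z_\varphi\varphi')'+Z_\varphi(\omega^2-q^2c^2)\varphi&=-qm'\eta,\\
(Z_\eta\eta')'+Z_\eta(\omega^2-q^2c^2)\eta&=-qm'\varphi .
\end{aligned}\tag{3.5}
$$

Setting $\eta=0$ is thus inconsistent whenever $fbq\neq0$.

We will also need the first-order form. Let $\pi_\chi=Z_\chi\chi'$, $\pi_\varphi=Z_\varphi\varphi'+qm\eta$ and $\pi_\eta=Z_\eta\eta'+qm\varphi$. Using the identity

$$
\Delta-s^2b^2u^4h=W(1-s^2h), \tag{3.6}
$$

we obtain

$$
\begin{aligned}
\partial_u\chi&=\frac{\pi_\chi}{h\sqrt\Delta},&
\partial_u\pi_\chi&=-\frac{\omega^2W-q^2h}{h\sqrt\Delta}\,\chi,\\
\partial_u\varphi&=\frac{W\pi_\varphi-qsbh\,\eta}{h\sqrt\Delta},&
\partial_u\pi_\varphi&=-\Big(\frac{\omega^2}{h\sqrt\Delta}-q^2\frac{1-s^2h}{\Delta^{3/2}}\Big)\varphi+\frac{qsb\,u^4}{\Delta^{3/2}}\pi_\eta,\\
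\partial_u\eta&=\frac{u^4(W\pi_\eta-qsbh\,\varphi)}{h\Delta^{3/2}},&
\partial_u\pi_\eta&=-\Big(\frac{\omega^2\sqrt\Delta}{u^4h}-q^2\frac{1-s^2h}{u^4\sqrt\Delta}\Big)\eta+\frac{qsb}{\sqrt\Delta}\pi_\varphi .
\end{aligned}\tag{3.7}
$$

All inverse powers of $W$ have cancelled. This is what will make the coupled resonance problem solvable.

Infalling solutions behave as $e^{i\omega\xi}$ for $\xi\to\infty$. At the boundary $\eta$ behaves as $\xi^0$ or $\xi^5$, and we hold the defect in place by requiring $\eta=O(\xi^5)$. By (2.4), a quasinormal mode is an infalling solution with

$$
\delta\Phi(0)=0,\qquad \delta\tilde\Phi'(0)=0,\qquad \eta=O(\xi^5). \tag{3.8}
$$

### 3.2 Electromagnetic duality

The angle $\theta$ does not appear in (3.5). For infalling solutions with $\eta=O(\xi^5)$, define

$$
\Sigma_\chi=\frac{\chi'(0)}{i\omega\chi(0)},\qquad \Sigma_\varphi=\frac{\varphi'(0)}{i\omega\varphi(0)} .
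$$

The dictionary gives $(E_y,J^x)=i\omega(\delta\Phi,\delta\tilde\Phi)$ and $(J^y,E_x)=(\delta\Phi',\delta\tilde\Phi')$ at $\xi=0$. Inserting (3.1) and solving for the currents, we find

$$
\sigma_{xx}=\frac1M,\qquad \sigma_{yy}=\frac{\Sigma_\varphi\Sigma_\chi}M,\qquad \sigma_{xy}=-\sigma_{yx}=\frac{\sin\theta\cos\theta\,(\Sigma_\chi-\Sigma_\varphi)}M, \tag{3.9}
$$

where $M=\Sigma_\varphi\cos^2\theta+\Sigma_\chi\sin^2\theta$.

At $\theta=0$, the functions $1/\Sigma_\varphi$ and $\Sigma_\chi$ are the longitudinal and transverse conductivities at density $b$. These two functions therefore determine the whole tensor on the circle $\rho^2+B^2=b^2$, at every $\omega$ and $q$. This extends the rotation laws of refs. [11] to finite wavenumber in the presence of mixing.

In particular, (3.9) gives $\sigma(\frac\pi2-\theta)=\sigma(\theta)/\det\sigma(\theta)$. Up to the sign convention for $B$, this is the exchange duality of ref. [1], which thus survives the mixing.

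### 3.3 Stability

A coupling linear in $q$, such as (3.3), can cause a spatially modulated instability [16]. To exclude this, suppose that there is a quasinormal mode with $\mathrm{Im}\,\omega>0$. It decays as $\xi\to\infty$. Multiply (3.5) by the conjugate fields, add, and integrate by parts. The boundary terms vanish by (3.8), which leaves

$$
\omega^2\!\int\! d\xi\sum_{X}Z_X|X|^2=\int\! d\xi\Big[\sum_XZ_X\big(|X'|^2+q^2c^2|X|^2\big)+2qm\,\mathrm{Re}(\bar\eta'\varphi+\bar\eta\varphi')\Big], \tag{3.10}
$$

with $X\in\{\chi,\varphi,\eta\}$. The mixed terms pair $\eta'$ with $q\varphi$, and $\varphi'$ with $q\eta$. By (3.6), both of these $2\times2$ forms have determinant

$$
c^2Z_\varphi Z_\eta-m^2=\frac{h\,(1-s^2h)}{u^4W}>0 ,
$$

since $s<1$. So $\omega^2$ is real and non-negative, which is a contradiction. The singlet sector has no growing mode for any $f,\rho,B,q$. The known instability of $\psi$ at large $B$ [17] lies in a different sector.

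## 4. Small Frequencies

### 4.1 Diffusion limit

Take $\omega\sim q^2\to0$. At leading order $\chi$ and $\varphi$ are constant, and (3.7) gives $\eta=O(q)$ and $\pi_\eta=O(q^3)$. We integrate the equations for $\pi_\chi$ and $\pi_\varphi$ from the horizon, where $\pi_X=i\omega Z_XX$. The result is

$$
\Sigma_\chi=\sqrt{1+b^2}+\frac{iq^2}\omega L_\chi,\qquad \Sigma_\varphi=\frac1{\sqrt{1+b^2}}+\frac{iq^2}\omega L_\varphi,
$$
$$
L_\chi=\int_0^1\frac{du}{\sqrt\Delta},\qquad L_\varphi=\int_0^1\frac{1-s^2h}{\Delta^{3/2}}\,du . \tag{4.1}
$$

The zero of $M$ is at $\omega=-iDq^2$, with

$$
D=\frac{\sqrt{1+\rho^2+B^2}}{1+B^2}\int_0^1\frac{1-s^2h+B^2u^4}{\Delta^{3/2}}\,du . \tag{4.2}
$$

Thermodynamics provides an independent check. The prefactor is the DC conductivity. The chemical potential of the background is $\mu=\rho L_\chi$ [9], and the integral in (4.2) is exactly $\partial\mu/\partial\rho$. So the Einstein relation holds.

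Freezing the embedding replaces $L_\varphi$ by $\int du/(W\sqrt\Delta)$, which reproduces the value $D_0$ of refs. [1,9]. By (3.6),

$$
D_0-D=\frac{\sqrt{1+b^2}}{1+B^2}\,s^2\rho^2\int_0^1\frac{u^4h}{W\Delta^{3/2}}\,du . \tag{4.3}
$$

The published value is therefore too large whenever $f\rho\ne0$. At $B=0$, the ratio $D_0/D$ tends to 2 as $\rho\to\infty$ and then $f\to\infty$.

### 4.2 $T\to0$ limit

Now set $B=0$ and $h=1$, with $0<u<\infty$, and take $\omega\sim q\ll\sqrt\rho$. We use the matching procedure of ref. [18].

For $u\gg\rho^{-1/2}$ the fields decouple. The infalling solution is $\varphi=(1-i\omega u)e^{i\omega u}$, and $\eta$ has the same form. In the overlap region this gives $\pi_\varphi\simeq\omega^2/(\rho u)+i\omega^3/\rho$. For $\omega u\ll1$ we again have $\varphi\simeq1$, $\eta=O(q)$ and $\pi_\eta=O(q^3)$. Integrating (3.7) then gives

$$
i\omega\Sigma_\varphi=\omega^2L_\chi-q^2L_\varphi+\frac{i\omega^3}\rho+\dots,
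$$

where the integrals (4.1) now extend to infinity.

A rescaling of $u$ turns $\Delta$ into $(1-s^2)(1+p^4)$. Since $\int_0^\infty(1+p^4)^{-3/2}dp=\frac12\int_0^\infty(1+p^4)^{-1/2}dp$, we have $L_\varphi=L_\chi/2$ for every $f$. The zero sound pole is therefore

$$
\omega=\pm\frac q{\sqrt2}-\frac{iq^2}{4\mu}+\dots \tag{4.4}
$$

The speed has its conformal value at any flux. Its increase with $f$ towards the speed of light, reported in ref. [9], results from freezing the embedding.

## 5. Density and Magnetic Resonances

We now fix $f>0$, $b>0$ and $q$, and let $\omega$ become large. In terms of $w=(\sqrt{Z_\chi}\,\chi,\sqrt{Z_\varphi}\,\varphi,\sqrt{Z_\eta}\,\eta)$, the equations are $-w''+Vw=\omega^2w$. The matrix $V$ is symmetric, with non-zero entries

$$
V_{XX}=\frac{(\sqrt{Z_X})''}{\sqrt{Z_X}}+q^2c^2,\qquad V_{\varphi\eta}=4q\,sb\,(1+b^2)\frac{u^5h}{W^2}. \tag{5.1}
$$

These are rational functions of $u$ that vanish at the horizon. For two matrix solutions, the Wronskian $\{F,G\}=F^TG'-F'^TG$ is constant.

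### 5.1 The complex tortoise coordinate

We first need to know where $V$ is analytic in $\xi$. As a function of $u^4$, the coordinate (3.4) is a Schwarz–Christoffel integral. The image of the sector $0<\arg u<\pi/4$ can thus be found by following its boundary.

The interval $0<u<1$ maps to the positive real axis. The half-line $u>1$ maps to the line $\mathrm{Im}\,\xi=\pi/4$, traversed leftwards to the image $\xi_\infty$ of $u=\infty$.

On the ray $u=e^{i\pi/4}p$, the point $\xi$ first moves in the direction $e^{i\pi/4}$. At the zero of $\Delta$ it turns to the direction $e^{-i\pi/4}$. At the zero of $W$, which is $u_*=e^{i\pi/4}b^{-1/2}$, it turns back to $e^{i\pi/4}$ and continues to $\xi_\infty$. The image of $u_*$ is

$$
\xi_*=e^{i\pi/4}(I_1-iI_2), \tag{5.2}
$$
$$
I_1=\int_0^{\kappa^{-1/4}}\!\frac{\sqrt{1+f^2}\,dp}{1+p^4}\sqrt{\frac{1-b^2p^4}{1-\kappa p^4}},\qquad
I_2=\int_{\kappa^{-1/4}}^{b^{-1/2}}\!\frac{\sqrt{1+f^2}\,dp}{1+p^4}\sqrt{\frac{1-b^2p^4}{\kappa p^4-1}} .
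$$

The inversion $p\to\kappa^{-1/2}/p$ preserves $|dp|/\sqrt{|1-\kappa p^4|}$, and the rest of the integrand decreases with $p$. Hence $I_1>I_2>0$, so that $0<\arg\xi_*<\pi/4$.

Since $\mathrm{Re}\,\xi$ increases along the whole ray, the boundary curve does not cross itself. The sector therefore maps conformally onto a polygon with a re-entrant corner at $\xi_*$. Reflection in the two horizontal edges continues $u(\xi)$ to the half-plane $\mathrm{Re}\,\xi>\mathrm{Re}\,\xi_\infty$, where $V=O(e^{-4\xi})$ at large $\mathrm{Re}\,\xi$.

It follows that $V$ is analytic on the open segment from $0$ to $\xi_*$, and on every open ray $\xi_*+e^{i\alpha}\mathbb R_+$ with $0\le\alpha<\pi/4$. We consider

$$
\arg\omega=-\alpha,\qquad 0\le\alpha\le\tfrac\pi4-\varepsilon, \tag{5.3}
$$

with $\varepsilon>0$ small enough that $\arg\xi_*$ lies inside this range.

### 5.2 Reflection at the turning point

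Let $r=\xi-\xi_*$. Since $r\propto(u-u_*)^{3/2}$, one turn around $u_*$ sends $r\to e^{3\pi i}r$. The coefficients of (3.7) are holomorphic at $u_*$, so $\chi,\varphi,\eta$ are single valued there. Only the factors $W^{\pm1/4}$ in $w$ change, and every solution obeys exactly

$$
w(e^{3\pi i}r)=\Omega\,w(r),\qquad \Omega=\mathrm{diag}(i,-i,-i). \tag{5.4}
$$

Note that $\Omega$ commutes with $V$.

The potential is a Laurent series in $r^{2/3}$. Let $U$ be its term-by-term antiderivative, so that $U(e^{3\pi i}r)=-U(r)$. The WKB matrices

$$
E_\pm=\Big(1\mp\frac{iU}{2\omega}\Big)e^{\pm i\omega r} \tag{5.5}
$$

are then exchanged by one turn. We write $P\simeq E_\pm$ if $P$ and $P'/\omega$ agree with $E_\pm$ and $E_\pm'/\omega$ up to $O(\omega^{-2})|e^{\pm i\omega r}|$. By appendix A, this relation is preserved along paths that avoid the singular points and on which $|e^{\pm i\omega r}|$ does not decrease.

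We now use a matrix version of Zwaan's argument [19]. Take a small fixed circle $|r|=\delta$, and parametrize it by $\beta=\arg(\omega r)$. Define exact solutions $P_0,P_1,P_2$ by the initial data of $E_+,E_-,E_+$ at $\beta=\frac\pi2,-\frac\pi2,-\frac{3\pi}2$, respectively. Each exponential is smallest at its starting point. Each $P_j$ therefore keeps its WKB form within an angle $\pi$ on either side, and $\{P_j,P_j\}$ is exponentially small.

Since $\{E_-,E_+\}=2i\omega\,(1+O(\omega^{-2}))$, we find to this relative accuracy

$$
\{P_1,P_0\}=2i\omega,\qquad \{P_1,P_2\}=2i\omega,\qquad \{P_2,P_0\}=-2i\omega\,\Omega^{-1}. \tag{5.6}
$$

These are evaluated at $\beta=0$, $-\pi$ and $-2\pi$, respectively. For the last one, (5.4) relates $\beta=-2\pi$ to $\beta=\pi$ and gives $P_0\simeq\Omega^{-1}E_-$. Expanding $P_0$ in terms of $P_2$ and $P_1$, we conclude that

$$
P_0=P_2\big(1+O(\omega^{-2})\big)+P_1\big(\Omega^{-1}+O(\omega^{-2})\big). \tag{5.7}
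$$

The infalling matrix solution $Y$ is $e^{i\omega\xi}$ times a convergent series in $e^{-4\xi}$ at large $\mathrm{Re}\,\xi$. It is thus a pure exponential at the far end of the ray $\beta=0$, on which $\omega r$ is real. With a suitable normalization, $Y\simeq E_+$ along this ray down to the circle. There it equals $P_0(1+O(\omega^{-2}))+P_1O(\omega^{-2})$.

Let $\xi_0$ be the point where the circle meets the segment to the boundary. It has $|\beta+\pi|<\pi/4$, so both $P_1$ and $P_2$ have their WKB forms there. By (5.7),

$$
Y=E_++E_-\Omega^{-1}+O\big(\omega^{-2}e^{|\mathrm{Im}\,\omega r|}\big)\qquad\text{at }\xi_0, \tag{5.8}
$$

and likewise for $Y'/\omega$.

### 5.3 The spectrum

Near the boundary $V=\mathrm{diag}(0,0,6/\xi^2)+q^2+O(\xi^2)$. Define the finite-part integral

$$
\mathcal V=\mathrm{f.p.}\!\int_0^{\xi_*}\!V\,d\xi=\begin{pmatrix}\mathcal V_0&0&0\\0&\mathcal V_0&\mathcal V_1\\0&\mathcal V_1&\mathcal V_2\end{pmatrix}, \tag{5.9}
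$$

in which the divergent powers of $\xi$ and $r$ at the endpoints are dropped. The first two diagonal entries agree because $V_{\chi\chi}-V_{\varphi\varphi}=\frac12(\ln W)''$. Indeed, $(\ln W)'$ vanishes at $0$ and has no constant term at $\xi_*$.

The WKB matrices normalized at the boundary are

$$
\hat E_\pm=\Big(1\mp\frac{i(U+\mathcal V)}{2\omega}\Big)e^{\pm i\omega\xi}.
$$

Let $F$ be a matrix of three independent solutions of (3.8). By appendix A, its columns at $\xi_0$ can be taken to be

$$
(\cos\theta,\sin\theta,0)\sin\omega\xi,\qquad(-\sin\theta,\cos\theta,0)\cos\omega\xi,\qquad(0,0,1)\sin\omega\xi , \tag{5.10}
$$

with $e^{\pm i\omega\xi}$ replaced by $\hat E_\pm$, up to $O(\omega^{-2}e^{|\mathrm{Im}\,\omega\xi_0|})$.

To express $Y$ in the same basis, introduce the phase matrix

$$
\Theta=\omega\xi_*+\frac\pi4-\frac{\mathcal V}{2\omega},
$$

with diagonal entries $\Theta_0,\Theta_0,\Theta_2$. To the same accuracy, (5.8) becomes

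$$
e^{-i\pi/4}\,Y=\hat E_+e^{-i\Theta}+\hat E_-e^{i\Theta}\,\mathrm{diag}(-1,1,1). \tag{5.11}
$$

Since $\{F,F\}=0$, an infalling solution obeys (3.8) exactly when its Wronskian with $F$ vanishes. The quasinormal frequencies are thus the zeros of $\det\{F,Y\}$.

The Wronskians of $\hat E_\pm$ equal those of $e^{\pm i\omega\xi}$ to our accuracy. Up to constant factors in its rows and columns, $\{F,Y\}/\omega$ is therefore

$$
\begin{pmatrix}
\cos\theta\,\sin\Theta_0&\sin\theta\,(\cos\Theta)_{\varphi\varphi}&\sin\theta\,(\cos\Theta)_{\varphi\eta}\\
\sin\theta\,\cos\Theta_0&\cos\theta\,(\sin\Theta)_{\varphi\varphi}&\cos\theta\,(\sin\Theta)_{\varphi\eta}\\
0&(\cos\Theta)_{\eta\varphi}&(\cos\Theta)_{\eta\eta}
\end{pmatrix}+O\big(\omega^{-2}e^{|\mathrm{Im}\,\omega\xi_*|}\big). \tag{5.12}
$$

The exponents in the errors add up in this way because $0$, $\xi_0$ and $\xi_*$ are collinear. The $\varphi\eta$ entries are suppressed by $1/\omega$, so the determinant is

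$$
\sin(\Theta_0-\theta)\,\sin(\Theta_0+\theta)\,\cos\Theta_2+O\big(\omega^{-2}e^{3|\mathrm{Im}\,\omega\xi_*|}\big). \tag{5.13}
$$

For $0<\theta<\pi/2$ the leading term has simple, separated zeros. It exceeds the error outside discs of radius $O(\omega^{-2})$ around them. By Rouché's theorem each disc contains exactly one quasinormal frequency, and there are no other large ones in the sector (5.3). At $\theta=0$ the field $\chi$ decouples exactly, and the same argument applies to each block. For $0\le\theta<\pi/2$ we thus obtain

$$
\boxed{\;\omega_n^\pm=\frac{\pi(n-\frac14)\pm\theta}{\xi_*}+\frac{\mathcal V_0}{2\pi n}+O(n^{-2}),\qquad
\omega_n^\eta=\frac{\pi(n+\frac14)}{\xi_*}+\frac{\mathcal V_2}{2\pi n}+O(n^{-2}),\;}\tag{5.14}
$$

together with the mirror images $-\bar\omega$. The wavenumber enters $\mathcal V_0$ and $\mathcal V_2$ only through the term $q^2\int_0^{u_*}du/\sqrt{W\Delta}$.

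The same Wronskians give $\Sigma_\chi\approx i\cot\Theta_0$ and $\Sigma_\varphi\approx-i(\tan\Theta)_{\varphi\varphi}$. For bounded $\mathrm{Im}\,\omega\xi_*$, at a fixed distance from the frequencies (5.14), eq. (3.9) then becomes

$$
\sigma_{xx}\pm i\sigma_{xy}=i\cot\Big(\omega\xi_*+\frac\pi4\pm\theta\Big)+O(\omega^{-1}). \tag{5.15}
$$

This derives the cotangent form used as a fitting ansatz in refs. [1,4], and supplies its phase. It also accounts for the following observations of ref. [1].

*Spacing and widths.* The complex spacing is $\nu_0-i\gamma_0=\pi/\xi_*$, so

$$
\nu_0=\frac{\pi(I_1+I_2)}{\sqrt2\,(I_1^2+I_2^2)},\qquad \frac{\gamma_0}{\nu_0}=\frac{I_1-I_2}{I_1+I_2}. \tag{5.16}
$$

These depend on $\rho$ and $B$ only through $\rho^2+B^2$.

*Hall splitting.* The splitting is $\omega_n^+-\omega_n^-=2\theta/\xi_*+O(n^{-2})$. As a fraction of the spacing it is $\frac2\pi\arctan(B/\rho)$, independent of $f$, $T$ and $q$. By (5.15), for $0<\theta<\pi/2$ the residues of $\sigma_{xy}$ at $\omega_n^\pm$ tend to $\mp1/(2\xi_*)$, which explains their alternating signs.

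*Effective temperature.* Ref. [1] defines $T/T_{\rm eff}=2\ell/\pi$ with $\ell=\int_0^1du/\sqrt{h\Delta}$, and finds $\nu_0T/T_{\rm eff}\approx2$. From (5.14), the asymptotic value of this ratio is

$$
\nu_0\,T/T_{\rm eff}=2\ell\,\mathrm{Re}\,\xi_*^{-1}. \tag{5.17}
$$

Rescale the integration variables by $\kappa^{-1/4}$. Both $1/\kappa$ and $b^2/\kappa$ are at most $f^{-2}$. As $f\to\infty$, uniformly in $b$, the quantities $\ell$, $\sqrt2I_1$ and $\sqrt2I_2$ are therefore all asymptotic to $\sqrt{1+f^2}\,\kappa^{-1/4}K_0$, where $K_0=\Gamma(\frac14)^2/(4\sqrt\pi)$. So the value 2 is the large-flux limit. It is not universal: for $b\to\infty$ and then $f\to0$, the ratio tends to $\sqrt2K_0\approx2.62$.

### 5.4 Doublets in a pure magnetic field

At $\rho=0$ the three towers have the same leading term, and the mixing becomes important. The field $\chi$ decouples. It gives poles of $\sigma_{xx}$ at $\pi(n+\frac14)/\xi_*+\mathcal V_0/(2\pi n)+O(n^{-2})$.

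The remaining block of (5.12) is the $2\times2$ matrix $\cos\Theta$. Diagonalizing it, we find that $\sigma_{yy}=\Sigma_\varphi$ has poles at

$$
\omega=\frac{\pi(n+\frac14)}{\xi_*}+\frac{\lambda_\pm}{2\pi n}+O(n^{-2}),\qquad
\lambda_\pm=\frac{\mathcal V_0+\mathcal V_2}2\pm\sqrt{\frac{(\mathcal V_0-\mathcal V_2)^2}4+\mathcal V_1^2}, \tag{5.18}
$$

provided that $\lambda_+\ne\lambda_-$. Here $\mathcal V_0-\mathcal V_2$ is independent of $q$, while

$$
\mathcal V_1=4q\,sb\,(1+b^2)\;\mathrm{f.p.}\!\int_0^{u_*}\frac{u^5\,du}{W^{3/2}\Delta^{1/2}} .
$$

On the ray $u=e^{i\pi/4}p$, the part of this integral before the zero of $\Delta$ is $-i$ times a positive number, and the rest is real. Hence $\mathcal V_1\ne0$ for $q\ne0$. The eigenvalues can then coincide for at most one value of $q^2$.

Expanding $-i\tan\Theta$ about its poles shows that the residues tend to $i\Pi_\pm/\xi_*$, where $\Pi_\pm$ are the $\varphi\varphi$ entries of the eigenprojectors of the block. They obey

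$$
\Pi_++\Pi_-=1,\qquad \Pi_+\Pi_-=\frac{\mathcal V_1^2}{(\lambda_+-\lambda_-)^2}\neq0 . \tag{5.19}
$$

Each high transverse "Landau level" is therefore a doublet at $q\neq0$. Both members keep a finite share of the residue as $n\to\infty$. With a frozen embedding one finds only a single pole.

### 5.5 Vanishing flux

At $f=0$ the field $\eta$ decouples and the zeros of $W$ and $\Delta$ merge. Now

$$
\xi_*=e^{i\pi/4}\int_0^{b^{-1/2}}\frac{dp}{1+p^4},\qquad \xi_\infty=\frac\pi4(1+i).
$$

Both points lie on one ray from the origin, so both reflect the wave. We take $\omega$ large with $\mathrm{Im}(e^{i\pi/4}\omega)$ bounded, and follow this ray inwards, passing below each point.

If $Z\propto r^k$ near such a point, the local solutions are $\sqrt r$ times Hankel functions of order $(1-k)/2$. Their continuation through a clockwise half turn [20] gives, as in refs. [12],

$$
e^{i\omega r}\to e^{i\omega r}-2i\sin\frac{\pi k}2\,e^{-i\omega r},\qquad e^{-i\omega r}\to e^{-i\omega r}.
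$$

For $\chi$ we have $k=\frac12$ at $\xi_*$ and $k=-\frac23$ at $\xi_\infty$. For $\varphi$ the signs of $k$ are reversed. Near the boundary the two infalling solutions are thus $e^{i\omega\xi}\pm\mathcal Re^{-i\omega\xi}$, with

$$
\mathcal R=-i\sqrt2\,e^{2i\omega\xi_*}+i\sqrt3\,e^{2i\omega\xi_\infty}.
$$

Imposing (3.8), with the error estimate of appendix A, gives

$$
(\mathcal R+e^{2i\theta})(\mathcal R+e^{-2i\theta})=O\big(|\omega|^{-1}\ln|\omega|\big). \tag{5.20}
$$

Each factor is a sum of three exponentials. The density of zeros of such a sum is fixed by its extreme exponents [21], so their mean spacing is $\pi/\xi_\infty=2(1-i)$ for every $b>0$. The middle term modulates this spacing. A single equally spaced tower for each sign of $\theta$ is thus a property of the defect with flux, and the limits $f\to0$ and $n\to\infty$ do not commute.

### 5.6 Small quark mass

Finally, let $q=0$ and $f,\rho>0$, and allow a non-trivial $\psi(u)$. The scalars do not mix with the current at $q=0$. Repeating the steps above with $\tau\ne1$ gives

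$$
W=1+\Big(B^2+\frac{\rho^2}{\tau^2}\Big)u^4,\qquad \Delta=\tau^2W-s^2h,\qquad d\xi=\frac{du}h\sqrt{\frac{\tau^2W\,\big(1+u^2h(\partial_u\psi)^2\big)}{\Delta}} . \tag{5.21}
$$

The vector $\mathbf a=(\delta\Phi,\delta\tilde\Phi)$ obeys $(\mathsf Z\mathbf a')'+\omega^2\mathsf Z\mathbf a=0$, where

$$
\mathsf Z=\frac1{\tau\sqrt W}\begin{pmatrix}\tau^2+\rho^2u^4&-\rho Bu^4\\-\rho Bu^4&1+B^2u^4\end{pmatrix}.
$$

Since $\det\mathsf Z=1$, this splits into the two systems $\mathbf a'=\pm\omega\,\epsilon\,\mathsf Z\mathbf a$, with $\epsilon$ the antisymmetric unit matrix. In the variable $u$, both are regular at the zero $u_*$ of $W$. Eliminating $\delta\tilde\Phi$ gives, for $a=\delta\Phi$,

$$
(\sigma_1a')'+(\omega^2\sigma_1\pm\omega\sigma_2')\,a=0,\qquad \sigma_1=\frac{\tau\sqrt W}{1+B^2u^4},\qquad \sigma_2=\frac{\rho Bu^4}{1+B^2u^4},
$$

with boundary condition $a(0)=0$.

The embedding extremizes $\int du\,u^{-4}\sqrt{\Delta\,(1+u^2h(\partial_u\psi)^2)}$. The solution regular at the horizon is analytic in $u$ and in its horizon value $\psi_0$. It remains $O(\psi_0)$ near our contour, which avoids the zeros of $\Delta$. Near $u=0$ it is $O(\psi_0u)$, because the exponents there are 1 and 2. For sufficiently small $\psi_0$, the segment, circle and ray used above therefore still lie in a region of analyticity.

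The argument of section 5.2 now applies to $\sqrt{\sigma_1}\,a$, with $\Omega=i$. The WKB phase is $\omega r\pm\frac12\int_{u_*}^ud\sigma_2/\sigma_1$, which is again odd under one turn. Keeping only this phase leaves errors $O(\omega^{-1})$, and we find

$$
\omega_n^\pm=\frac{\pi(n-\frac14)\pm\theta_H}{\xi_*}+O(n^{-1}),\qquad \theta_H=-2\rho B\int_0^{u_*}\frac{u^3\,du}{(1+B^2u^4)\,\tau\sqrt W}, \tag{5.22}
$$

with $\xi_*$ computed from (5.21). At $\tau=1$, the substitution $p=\sqrt W$ gives $\theta_H=\int_0^1\rho B\,dp/(\rho^2+B^2p^2)=\theta$. This confirms the splitting in (5.14) without using the duality rotation.

## 6. Discussion and Conclusions

We have obtained the linear response of the massless D3–D5 defect without freezing its embedding. In the membrane variables of section 2 the mixing is a single term, and the ratio of magnetic field to density enters only through the boundary conditions. This gave the duality (3.9) and the stability of the singlet sector. In section 4 we saw that the mixing is needed for the Einstein relation and for the conformal speed of zero sound.

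The main result is the spectrum (5.14). It replaces the fitted spacing, widths and Hall splitting of ref. [1] by explicit expressions, and adds the dispersion and a tower of displacement modes. For $\rho\ne0$ the mixing moves the current resonances only at order $n^{-2}$. This supports the expectation of ref. [1] that they survive it. For $\rho=0$ the mixing changes the spectrum qualitatively, producing the doublets (5.18).

The resonance formulas are asymptotic in $n$ at fixed parameters, and their errors need not be uniform in those parameters. They do not give the lowest poles, so our comparison with the fits of ref. [1] concerns their pattern and limiting values. We have not computed poles numerically. At $f\ne0$ we have not classified the more strongly damped modes with $\arg\omega\le-\pi/4$.

At finite mass we treated only $q=0$ and small $\psi_0$. The action (2.3) holds for any mass and wavenumber, however. Extending the spectrum to large masses would require locating the complex singularities of the embedding itself.

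## Appendix A. Error estimates

We use the standard Volterra method [19].

**Away from singular points.** Direct substitution gives

$$
(-\partial_\xi^2+V-\omega^2)E_\pm=\pm\frac i{2\omega}(V'-VU)\,e^{\pm i\omega r}.
$$

Write an exact solution with the same initial data as $E_\pm+\epsilon_\pm e^{\pm i\omega r}$. Then $\epsilon_\pm$ obeys a Volterra equation with kernel $\pm(1-e^{\mp2i\omega(\xi-\xi')})/(2i\omega)$, acting on $V\epsilon_\pm\pm i(V'-VU)/(2\omega)$.

If $|e^{\pm i\omega r}|$ does not decrease along the path, the kernel is bounded by $1/|\omega|$ and its derivative by 1. Gronwall's inequality gives $\epsilon_\pm=O(\omega^{-2})$ and $\epsilon_\pm'=O(\omega^{-1})$. This includes the infinite ray, on which $V$ and $V'$ decay exponentially and $U$ is bounded.

**At the boundary.** The matrix $V-\mathrm{diag}(0,0,6/\xi^2)$ is holomorphic at $\xi=0$, and its off-diagonal entry is $O(\xi^5)$. We treat it as the perturbation on the segment $[0,\xi_0]$. With $X=\omega\xi$, the unperturbed solutions are $e^{\pm iX}$ for $\chi$ and $\varphi$. For $\eta$ they are

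$$
H_\pm=e^{\pm iX}\big(1\pm3i/X-3/X^2\big),
$$

and the source-free combination is $(H_+-H_-)/2i=O(X^3)$.

We weight all components by $e^{|\mathrm{Im}X|}$, and the $\eta$ component also by $|X|^3/(1+|X|)^3$. In this norm each Volterra iteration gains a factor $O(1/\omega)$. The $X^{-2}$ singularity of the kernel is absorbed either by the weight or by the factor $\xi^5$. It therefore suffices to evaluate the first iterate.

The region $|X|<1$ contributes $O(\omega^{-2})$ to it. So do the oscillating terms for $|X|>1$, after one integration by parts. In the non-oscillating terms we may replace $H_\pm$ by $e^{\pm iX}$ under the integral with the same error. This is because $H_+H_-=1+O(X^{-2})$, while the off-diagonal $1/X$ terms are multiplied by $\xi^5$.

What remains multiplies each exponential by $1\mp\frac i{2\omega}\,\mathrm{f.p.}\int_0^\xi V$, where the term $\pm3i/X$ supplies the finite part of $\int6/\xi^2$. This is $\hat E_\pm$, as used in (5.10).

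**Vanishing flux.** We pass $\xi_*$ and $\xi_\infty$ on semicircles of radius $1/|\omega|$. On this contour the normalized Hankel solutions are bounded. The Volterra error is then $O(1/\omega)$ times the integral of the modulus of the potential, with its local inverse-square term removed. That remainder is $O(r^{-1})$ at $\xi_*$ and $O(r^{-2/3})$ at $\xi_\infty$, which gives the error in (5.20).
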